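\documentclass[prd,aps,floats,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\begin{document}
\newcommand{\sbb}{s_{2\beta}}
\newcommand{\cbb}{c_{2\beta}}

\title{Triplet Extended Supersymmetric Standard Model without a Landau Pole below the GUT Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adding a hypercharge-neutral $SU(2)$ triplet to the MSSM can raise the lightest Higgs mass to 140 GeV with no help from the s-tops, but the required Higgs-triplet coupling $\lambda$ has a Landau pole far below the GUT scale. We remove this pole. We first show that extra matter cannot do so: for arbitrary chiral superfields, masses and mixings, the one-loop equations require $\lambda^2+0.155\,y_t^2\le0.698$ at 1 TeV, and hence $\lambda<0.77$. We then make the triplet the adjoint of one factor of an $SU(2)\times SU(2)$ group broken at 10 TeV. The smallest anomaly-free assignment gives that factor a vanishing one-loop beta function. We prove from the two-loop equations that all couplings remain perturbative up to $2\times10^{16}$ GeV for $\lambda\le1.1$ and $\tan\beta\ge2$, whereas the known limit in the minimal model is $\lambda\simeq0.6$. The low-energy theory is unchanged, and gauge coupling unification can be kept. The Higgs mass reaches 162 GeV at tree-level, with a vanishing triplet vev and no SUSY-breaking in the triplet sector. We obtain the dominant one-loop triplet correction in closed form and find it to be below 2 GeV at our sample points.
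\end{abstract}
\maketitle

\section{Introduction}

In the minimal supersymmetric standard model (MSSM), the lightest $CP$-even Higgs boson is no heavier than $M_Z$ at tree-level, and the rest of its mass has to come from s-top loops. A hypercharge-neutral $SU(2)$ triplet $T$, coupled to the Higgs doublets with strength $\lambda$, supplies a new quartic coupling and relaxes this bound \cite{EQ92}. The resulting theory is the triplet-extended supersymmetric standard model (TESSM).

Di Chiara and Hsieh \cite{DH} computed the one-loop triplet corrections to the Higgs mass in the TESSM. For $\lambda=0.8$ and $0.9$ they found masses of up to about 140 GeV without any top--s-top contribution, in agreement with the oblique $T$ parameter. The price was a Landau pole in $\lambda$ below the scale of grand unified theory (GUT). They left open the upper bound on $\lambda$ in extensions of the model, and noted that ultraviolet completions known for singlets might be adapted to it.

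The model has been studied further since the Higgs discovery \cite{DNQ1,DNQ2,BHS,BDHS,ADMO}, and the Landau pole has remained. The most detailed analysis is that of Bandyopadhyay et al.~\cite{BDHS}, who used two-loop renormalization group equations (RGEs) and required all couplings to stay below $2\pi$. In the normalization of Ref.~\cite{DH}, their largest GUT-perturbative coupling is $\lambda(M_Z)=0.85/\sqrt2=0.60$, which is less than 0.65 at 1 TeV. Even with the cutoff lowered to $10^7$ GeV they find $\lambda(M_Z)\le1.34/\sqrt2=0.95$.

Two remedies are known from other models. The first is to add matter, so that the gauge couplings grow and slow the running of the Yukawa couplings. Its effect is largest when the gauge couplings diverge at the cutoff \cite{EQ93,KKW,MMP,EQ98}. The second, due to Batra, Delgado, Kaplan and Tait \cite{BDKT1,BDKT2}, is to charge the Higgs doublets and the third generation under a new, asymptotically free $SU(2)$, as in topflavor models \cite{topflavor}. Ref.~\cite{BDKT2} used it to support a large singlet coupling with one-loop running. Those authors expected no further gain from triplets of hypercharge $\pm1$, because these would make the new one-loop beta function vanish and would acquire a vacuum expectation value (vev).

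In this paper we settle both options for the TESSM. We derive a closed-form bound that excludes the first remedy for the couplings of Ref.~\cite{DH}, whatever matter is added. We then show that the second remedy works, although asymptotic freedom is lost. The gauge structure and spectator fields we use are those of Refs.~\cite{BDKT1,BDKT2}. The new ingredients are the role of the triplet as the adjoint of the stronger $SU(2)$, and an analytic proof of perturbativity at two loops. The second loop is essential here, since it gives the leading term in the running of the new gauge coupling. We reach $\lambda(1\ \mbox{TeV})=1.1$, about three times the previous limit in $\lambda^2$.

Sec.~\ref{sec:TESSM} defines the TESSM and derives the bound for arbitrary matter. Sec.~\ref{sec:UV} presents the gauge extension and proves that it is perturbative. Sec.~\ref{sec:Higgs} computes the Higgs mass, Sec.~\ref{sec:FT} discusses fine-tuning, and Sec.~\ref{sec:Concl} summarizes the results and their limits. The RGEs and the field-dependent masses are collected in two appendices.

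\section{Triplet-Extended Supersymmetric Standard Model}
\label{sec:TESSM}

\subsection{The Model}

With $T=\frac12\sigma^AT^A$, the superpotential and the new soft terms are
\begin{align}
W_{\rm TESSM}&=\mu H_dH_u+M_T\mbox{Tr}(TT)+2\lambda H_dTH_u+y_tQ_3H_uU_3^c,
\label{eq:W}\\
-\Delta\mathcal{L}&=2m_T^2\mbox{Tr}(T^\dag T)+\left[B_T\mbox{Tr}(TT)+2\lambda A_\lambda H_dTH_u+\mbox{h.c.}\right],
\end{align}
so that $W\supset\lambda H_d^0T^0H_u^0$. As in Ref.~\cite{DH}, we neglect the other Yukawa couplings. We abbreviate $\sbb=\sin2\beta$ and $\cbb=\cos2\beta$, and use $v=246$ GeV.

We take the superpartners to be active above $Q_0=1$ TeV, and start from the rounded standard model values
\begin{align}
g_1^2=0.13,\qquad g_2^2=0.41,\qquad g_3^2=1.12,\qquad y_t\sin\beta=0.85
\label{eq:inputs}
\end{align}
at that scale. Here $g_1$ is the hypercharge coupling without the GUT normalization. The GUT scale is $\Lambda=2\times10^{16}$ GeV.

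Let $\epsilon=1/16\pi^2$, $t=\ln(Q/Q_0)$, $x=\lambda^2$ and $y=y_t^2$. The one-loop RGEs are
\begin{align}
\frac{d\ln x}{dt}&=2\epsilon\left(8x+3y-7g_2^2-g_1^2\right),
\label{eq:1Lx}\\
\frac{d\ln y}{dt}&=2\epsilon\left(3x+6y-\tfrac{16}{3}g_3^2-3g_2^2-\tfrac{13}{9}g_1^2\right).
\label{eq:1Ly}
\end{align}
The coefficient of $g_2^2$ in Eq.~\ref{eq:1Lx} is $2(\frac34+\frac34+2)=7$; it is printed as 9 in Ref.~\cite{DH}. The last three terms of that equation nearly cancel, so the Landau pole lies near $Q_0\exp(\pi^2/\lambda^2)$. For $\lambda=1.1$ this is a few times $10^6$ GeV.

\subsection{Perturbativity with Arbitrary Chiral Matter}
\label{sec:nogo}

Consider any renormalizable supersymmetric theory with gauge group $SU(3)_c\times SU(2)_w\times U(1)_Y$ that reduces to the TESSM at $Q_0$. The extra chiral superfields may have any representations, supersymmetric masses and Yukawa couplings, and they may mix with the light fields. We use one-loop running and tree-level matching. With $L=\ln(\Lambda/Q_0)$, define at $Q_0$
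\begin{align}
a_\lambda=7g_2^2+g_1^2+\frac{8\pi^2}{L},\qquad
a_t=\frac{16}{3}g_3^2+3g_2^2+\frac{13}{9}g_1^2+\frac{8\pi^2}{L},\qquad
k=\frac{3a_\lambda}{5a_\lambda+8a_t}.
\end{align}
We will show that, if no coupling diverges below $\Lambda$, then
\begin{align}
\lambda^2(Q_0)+k\,y_t^2(Q_0)\le\frac{a_\lambda}{8}.
\label{eq:nogo}
\end{align}

We first deal with mixing. Write the cubic superpotential as $\frac16\mathcal{Y}^{ijk}\Phi_i\Phi_j\Phi_k$. Each index of $\mathcal{Y}$ evolves with the Hermitian matrix $\epsilon P$, where
\begin{align}
P^i_j=\tfrac12\mathcal{Y}^{ikl}\mathcal{Y}^*_{jkl}-2\sum_ag_a^2C_a(i)\,\delta^i_j .
\end{align}
To each of $H_u$, $H_d$, $T$, $Q_3$ and $U_3^c$ we attach a unit row vector $e$ in the space of multiplets with the same quantum numbers. At $Q_0$ it points along the light field, and above $Q_0$ it obeys
\begin{align}
\frac{de}{dt}=-\epsilon\,(eP-p\,e),\qquad p=ePe^\dag,
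\end{align}
which preserves its norm. We define $\lambda(t)$ and $y_t(t)$ as the components of $\mathcal{Y}$ along these vectors. They are continuous at thresholds, where the cubic couplings of the lower theory are restrictions of those of the upper one.

The terms containing $eP$ cancel in the derivatives of $\lambda$ and $y_t$, leaving
\begin{align}
\frac{d\ln\lambda}{dt}=\epsilon\,(p_{H_u}+p_{H_d}+p_T),\qquad
\frac{d\ln y_t}{dt}=\epsilon\,(p_{H_u}+p_{Q_3}+p_{U_3}).
\end{align}
The Yukawa part of each $p$ is a sum of absolute squares over an orthonormal basis, and we may choose this basis to contain our five multiplets. Dropping all other terms lowers $p$ to its TESSM form. Eqs.~\ref{eq:1Lx} and \ref{eq:1Ly} therefore hold in the full theory with ``$=$'' replaced by ``$\ge$''.

Next we bound the gauge couplings. Chiral matter can only increase a one-loop gauge coefficient, so each $1/g_a^2$ is a concave function of $t$. It is also positive for $t<L$, and hence
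\begin{align}
g_a^2(t)\le\frac{g_a^2(0)}{\theta},\qquad\theta\equiv1-\frac tL .
\end{align}
This is the extremal trajectory of Refs.~\cite{EQ93,EQ98}. In the variables $X=\theta x$, $Y=\theta y$ and $\tau=-\ln\theta$, the inequalities become autonomous:
\begin{align}
\frac{dX}{d\tau}\ge2\epsilon L\,X\,(8X+3Y-a_\lambda),\qquad
\frac{dY}{d\tau}\ge2\epsilon L\,Y\,(3X+6Y-a_t).
\end{align}

Finally, let $\Delta=X+kY-a_\lambda/8$. Our choice of $k$ means that $(3-5k)a_\lambda=8ka_t$, and in particular $3-5k>0$. Combining the two inequalities gives
\begin{align}
\frac{d\Delta}{d\tau}\ge2\epsilon L\left\{\left[8X+(3-5k)Y\right]\Delta+k(3+5k)Y^2\right\}.
\end{align}
Suppose that $\Delta>0$ at $\tau=0$. Then $\Delta$ stays positive, and the square bracket exceeds $m\Delta$ with $m=\min[8,(3-5k)/k]$. Thus $d\Delta/d\tau\ge2\epsilon Lm\Delta^2$, and $\Delta$ diverges at finite $\tau$, which is below $\Lambda$. This proves Eq.~\ref{eq:nogo}.

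Our inputs give $L=30.63$, $a_\lambda=5.578$ and $a_t=9.969$, so that
\begin{align}
\lambda^2+0.155\,y_t^2\le0.698 .
\label{eq:nogonum}
\end{align}
Since $y_t\ge0.85$, we have $\lambda<0.77$. Neither of the values used in Ref.~\cite{DH} can be rescued by adding matter.

\section{Gauge Extension of the TESSM}
\label{sec:UV}

\subsection{The Model}

We replace $SU(2)_w$ by $SU(2)_A\times SU(2)_B$, broken to its diagonal subgroup by a bidoublet $\Sigma$, and take $T$ to be the adjoint of $SU(2)_A$. With $U_3^c$ a singlet of both factors, the couplings in Eq.~\ref{eq:W} are gauge invariant only if $H_u$, $H_d$ and $Q_3$ are doublets of $SU(2)_A$. Together with $\Sigma$, this makes $1+1+3+2=7$ doublets. The global anomaly \cite{Witten} requires an eighth, and the $SU(2)_A^2U(1)_Y$ anomaly fixes its hypercharge to be that of the lepton doublet $L_3$. The one-loop coefficient of $SU(2)_A$ is then
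\begin{align}
b_A=-6+2+\tfrac82=0 .
\end{align}

\begin{table}[h]
\caption{Chiral superfields above the breaking scale. The fields $U^c$, $D^c$ and $E^c$ keep their MSSM quantum numbers.}
\label{tb:fields}
\begin{tabular}{|c|c|c|c|c|c|c||c|c|c|c|c|}
\hline
 & $T$ & $H_{u,d}$ & $Q_3$ & $L_3$ & $\Sigma$ & $S$ & $Q_{1,2}$ & $L_{1,2}$ & $H'_{u,d}$ & $C,\overline C$ & $T'$\\
\hline
$SU(3)_c$ & 1&1&3&1&1&1&3&1&1&$3,\overline3$&1\\
$SU(2)_A$ & 3&2&2&2&2&1&1&1&1&1&1\\
$SU(2)_B$ & 1&1&1&1&2&1&2&2&2&1&3\\
$U(1)_Y$ & 0&$\pm\frac12$&$\frac16$&$-\frac12$&0&0&$\frac16$&$-\frac12$&$\pm\frac12$&$\mp\frac13$&0\\
\hline
\end{tabular}
\end{table}

The full content is listed in Table~\ref{tb:fields}. The group $SU(2)_B$ has twelve doublets whose hypercharges sum to zero, so it is also free of anomalies. The superpotential is
\begin{align}
W=W_{\rm TESSM}&+\kappa S(\det\Sigma-u^2)+M_B\mbox{Tr}(T'T')+M'(H_d'H_u'+\overline CC)\nonumber\\
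&+\eta_uH_d'\Sigma H_u+\eta_dH_u'\Sigma H_d+W_{\rm light}.
\end{align}
The last line generates the masses of the first two generations as in Ref.~\cite{BDKT2}. In $W_{\rm light}$ these generations couple to $H'_{u,d}$, which mix with $H_{u,d}$ through the small angles $\eta_{u,d}u/M'$. Values of $\eta_{u,d}$ near 0.1 are sufficient.

The vacuum $\langle\Sigma\rangle=u\mathbf{1}$ is supersymmetric, and gives
\begin{align}
M_V^2=(g_A^2+g_B^2)\,u^2,\qquad\frac1{g_2^2}=\frac1{g_A^2}+\frac1{g_B^2}.
\label{eq:match}
\end{align}
The triplet component of $\Sigma$ is eaten, and its singlet component pairs with $S$. The triplet $T$ stays light: the only candidate cubic invariant, $\Sigma T\Sigma$, vanishes identically. Below $M_V$ we therefore have the TESSM, up to corrections of order $m_{\rm soft}^2/M_V^2$ and $\eta_{u,d}^2$. We choose
\begin{align}
M'=M_V=10\ \mbox{TeV},\qquad g_A^2(M_V)=2.5,\qquad M_V\le M_B\le\Lambda .
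\label{eq:choice}
\end{align}
Then $u\simeq5.8$ TeV, more than twice the electroweak precision limit quoted in Ref.~\cite{BDKT2}.

It is useful to compare the triplet with a singlet. If we keep only $\lambda$ and $g_A$, the ratio $\lambda^2/g_A^2$ is stationary at one loop when $8\lambda^2-7g_A^2=b_Ag_A^2$, that is, at $7/8$. In the singlet model of Ref.~\cite{BDKT2} the corresponding condition is $4\lambda_S^2-3g_A^2=-2g_A^2$, which gives $1/4$. The triplet gains from its own gauge charge, and from the fact that $g_A$ does not decrease in the ultraviolet. The danger is that $g_A$ grows at two loops, and we control this growth in Sec.~\ref{sec:proof}.

\subsection{Gauge Coupling Unification}

Following Ref.~\cite{BDKT1}, we track the diagonal coupling of Eq.~\ref{eq:match}. Its one-loop coefficient is 3 between $Q_0$ and $M_V$, 0 between $M_V$ and $M_B$, and 2 above $M_B$. In the MSSM with one $\mathbf5+\overline{\mathbf5}$ at $M_V$, the coefficient is 1 below $M_V$ and 2 above it. The color and hypercharge coefficients of the two theories agree. The three couplings therefore meet at one loop exactly as they do in that theory, provided that
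\begin{align}
M_B=M_V^2/Q_0=100\ \mbox{TeV}.
\end{align}
We show below that the two-loop growth of $g_A$ lowers $1/g_A^2$ by less than 0.275. Each unit of $\ln M_B$ raises $1/g_B^2(\Lambda)$ by $4\epsilon$, so a value of $M_B$ below $10^{10}$ GeV absorbs this shift. The proof of perturbativity holds for every $M_B$ in the range of Eq.~\ref{eq:choice}.

\subsection{Perturbativity at Two Loops}
\label{sec:proof}

We use the two-loop RGEs of Appendix~\ref{app:RGE} for $\lambda$, $y_t$ and all gauge couplings, with tree-level matching. Our main result is the following. \emph{Suppose that $\lambda(Q_0)\le\lambda_0$ and $y_t(Q_0)\le y_{t0}$ for one of the rows of Table~\ref{tb:regions}. With the choice in Eq.~\ref{eq:choice}, the solution exists up to $\Lambda$ and satisfies}
\begin{align}
\lambda^2\le\bar x,\qquad y_t^2\le\bar y,\qquad g_A^2<8,\qquad g_B^2<1,\qquad g_3^2\le1.12,\qquad g_1^2<0.4 .
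\label{eq:main}
\end{align}
In particular, $\lambda$ and $y_t$ never exceed 1.31. The small couplings $\kappa$, $\eta_{u,d}$ and those in $W_{\rm light}$ are set to zero in the RGEs. Each bound below holds with a margin, so by continuity the result persists when they are small enough.

\begin{table}[h]
\caption{Three perturbative regions. The quantities $x_V$ and $y_V$ are upper bounds on $\lambda^2$ and $y_t^2$ at $M_V$. The last two columns are upper bounds on the flow at the faces $x=\bar x$ and $y=\bar y$ above $M_V$.}
\label{tb:regions}
\begin{tabular}{|c|c|c|c||c|c||c|c||c|c|}
\hline
Region & $\lambda_0$ & $y_{t0}$ & $\tan\beta\ge$ & $\bar x$ & $\bar y$ & $x_V$ & $y_V$ & $F_x\le$ & $F_y\le$\\
\hline
A & 1.10 & 0.951 & 2 & 1.71 & 1.04 & 1.703 & 1.035 & $-0.31$ & $-0.73$\\
B & 0.95 & 1.050 & 1.4 & 1.20 & 1.28 & 1.186 & 1.259 & $-3.4$ & $-0.82$\\
C & 0.72 & 1.203 & 1 & 0.64 & 1.70 & 0.637 & 1.693 & $-6.5$ & $-0.08$\\
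\hline
\end{tabular}
\end{table}

We write $z=g_3^2$ and $r=g_1^2$. The symbol $G$ stands for $g_2^2$ below $M_V$ and for $g_A^2$ above it. The RGEs take the form
\begin{align}
\frac{d\ln x}{dt}=2\epsilon F_x,\qquad
\frac{d\ln y}{dt}=2\epsilon F_y,\qquad
\frac{d}{dt}\frac1{g_a^2}=-2\epsilon\,(b_a+\epsilon B_a),
\end{align}
where $F_x$ and $F_y$ contain the two-loop polynomials $C_x$ and $C_y$. In each range of scales we specify a box of couplings, and show that the solution cannot reach a face through which it would leave the box.

\subsubsection{From $Q_0$ to $M_V$}

This range has length $t_1=\ln10$, with $2\epsilon t_1=0.029163$. The box is
\begin{align}
x\le\bar x,\quad y\le\bar y,\quad0.41\le G\le0.43,\quad1.02\le z\le1.12,\quad0.13\le r\le0.14 .
\end{align}
Inside it, the terms $\epsilon B_2$, $\epsilon B_3$ and $\epsilon B_1$ are positive and smaller than 0.31, 0.13 and 0.26, respectively. The gauge couplings are thus monotonic and stay in the box. At $M_V$ they obey
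\begin{align}
2.342<1/g_2^2<2.440,\qquad0.976<1/z<0.9804,\qquad1/r>7.36 .
\label{eq:atMV}
\end{align}

To bound the Yukawa terms, we drop the negative terms in $xy$ and $z^2$ and maximize the remaining quadratics over $x$ and $y$:
\begin{align}
C_x\le\frac{9.74^2}{168}+\frac{18.11^2}{36}+8.1<17.8,\qquad
C_y\le\frac{5.16^2}{60}+\frac{20.78^2}{88}+7.6<13.0 .
\end{align}
Hence $F_x\le8x+3\bar y-2.88$ and $F_y\le3\bar x+6\bar y-6.75$. Comparison with the corresponding differential equations gives
\begin{align}
\frac1x\ge\frac1{\lambda_0^2}-2\epsilon t\left(8+\frac{3\bar y-2.88}{\lambda_0^2}\right),\qquad
y\le y_{t0}^2\,e^{2\epsilon t(3\bar x+6\bar y-6.75)} .
\end{align}
At $t=t_1$ these are the entries $x_V$ and $y_V$ of Table~\ref{tb:regions}, which lie inside the box.

\subsubsection{From $M_V$ to $\Lambda$}

We now measure $t$ from $M_V$, so that $t<28.33$ and $2\epsilon t<0.359$. The box is
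\begin{align}
x\le\bar x,\quad y\le\bar y,\quad2.5\le G\le8,\quad0.49\le g_B^2\le1,\quad0.58\le z\le1.03,\quad0.13\le r\le0.4 .
\end{align}

We begin with the weaker gauge couplings. In the box, $\epsilon B_B$, $\epsilon B_3$ and $\epsilon B_1$ are positive and smaller than 0.53, 0.37 and 0.58, respectively. Thus $g_B$ and $r$ increase, while $z$ decreases. From Eqs.~\ref{eq:match} and \ref{eq:atMV},
\begin{align}
\frac1{g_B^2}>1.942-0.359\times2.53>1,\qquad
\frac1r>7.36-0.359\times13.25>2.5,\qquad
\frac1z\le\zeta\equiv0.9804+4\epsilon t<1.70 .
\end{align}
These three couplings therefore stay in the box.

The coupling of $SU(2)_A$ obeys
\begin{align}
\frac{dG}{dt}=4\epsilon^2G^2\,(14G-7x-3y+\sigma),\qquad\sigma=4z+\tfrac32g_B^2+\tfrac56r,
\label{eq:G}
\end{align}
and $3<\sigma<6$ in the box. For all three regions the bracket lies between 22.9 and $14G+6$. Thus $G$ increases, and the time it needs to reach 8 is at least
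\begin{align}
\frac1{4\epsilon^2}\int_{2.5}^{8}\frac{dG}{G^2(14G+6)}
=\frac1{4\epsilon^2}\left[\frac{0.275}{6}-\frac7{18}\ln\frac{16.4}{14.75}\right]=28.65 .
\end{align}
This exceeds the available range, so $G<8$ up to $\Lambda$.

On the face $x=\bar x$, the function $F_x$ increases with $y$ and $z$ and decreases with $G$ and $r$. Indeed, throughout the box,
\begin{align}
\partial_yF_x&=3+\epsilon\left(-15x-18y+16z+\tfrac43r\right)>0,&
\partial_zF_x&=16\epsilon y\ge0,\nonumber\\
\partial_GF_x&=-7+\epsilon\,(22x+41G+3r)<0,&
\partial_rF_x&=-1+\epsilon\left(2x+\tfrac43y+3G+\tfrac{79}3r\right)<0 .
\end{align}
Its maximum is therefore at $(y,z,G,r)=(\bar y,1.03,2.5,0.13)$. In region A the one- and two-loop parts there are $-0.83$ and $+0.52$. The totals for all regions are given in Table~\ref{tb:regions}, and they are negative.

The face $y=\bar y$ needs more care, because $z$ decreases. This loss is made up by the growth of $G$. Let $R=3G+\frac{16}3z$. The lower bound in Eq.~\ref{eq:G} gives $3G\ge7.5+2.71\,(\zeta-0.9804)$, and so
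\begin{align}
R\ge7.5-2.657+2.71\,\zeta+\frac{16}{3\zeta}\ge4.843+2\sqrt{\frac{16\times2.71}{3}}>12.4 .
\end{align}
The terms of $F_y$ that contain $r$ add up to at most $-(\frac{13}9-0.19)\,r<-0.16$. For the remaining gauge terms of $C_y$ we use
\begin{align}
12xG&\le4x(R-3),\qquad6yG+16yz\le y\,(2R+5.5),\nonumber\\
\tfrac92G^2+8Gz+\tfrac{32}9z^2&=\tfrac12\left(R-\tfrac83z\right)^2\le\tfrac12(R-1.5)^2 .
\end{align}
It follows that
\begin{align}
F_y\le3x+6y-R-0.16+\epsilon\left[-15x^2-9xy-22y^2+4x(R-3)+y(2R+5.5)+\tfrac12(R-1.5)^2\right].
\end{align}
In the box, where $R<30$, the right-hand side increases with $x$ and decreases with $R$. Evaluating it at $(\bar x,\bar y,12.4)$ gives the last column of Table~\ref{tb:regions}, which is again negative. The solution cannot leave through any face, and Eq.~\ref{eq:main} follows.

The largest loop parameter along the flow is $\epsilon g_A^2<0.051$. As a check on the truncation, we expand the exact gauge beta function \cite{NSVZ} to the next order, keeping only $g_A$. The three-loop term multiplies Eq.~\ref{eq:G} by $1+(4-\frac{41}{14})\,\epsilon G$, a correction of less than 6\%.

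\section{Lightest $CP$-even Higgs Boson}
\label{sec:Higgs}

The couplings of Ref.~\cite{DH} fall in region B. Their scan has $\tan\beta\ge3$, and the value $\lambda=0.9$, imposed anywhere between 300 GeV and 1 TeV, runs to $\lambda(Q_0)<0.95$. Their one-loop Higgs masses, up to 140 GeV, can therefore be realized with no Landau pole below $\Lambda$. We now show that the completion allows larger masses, and that they do not rely on loop corrections. As in Ref.~\cite{DH}, we leave out the top--s-top contribution.

\subsection{Tree-Level Mass}

Let $w=\lambda^2v^2/2$. The diagonal element of the $CP$-even mass matrix along the doublet vevs gives the bound \cite{EQ92}
\begin{align}
m_h^2\le m_0^2\equiv M_Z^2\cbb^2+w\,\sbb^2 .
\label{eq:m0}
\end{align}
We can combine this with Eq.~\ref{eq:nogo} to see how much is possible without the gauge extension. Setting $A=a_\lambda v^2/16-M_Z^2$ and $B=k\,(0.85\,v)^2/2$, we have
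\begin{align}
m_0^2\le M_Z^2+4\cos^2\beta\,(A\sin^2\beta-B)\le M_Z^2+\frac{(A-B)^2}{A}<(124\ \mbox{GeV})^2 .
\end{align}

In the gauge extension we consider the family of parameters
\begin{align}
m_T^2=B_T=A_\lambda=0,\qquad M_A=M_T=M,\qquad\mu=\tfrac12M\sbb,
\label{eq:family}
\end{align}
with $M=1$ TeV and $M_A^2=2B_\mu/\sbb$. The triplet vev is \cite{DH}
\begin{align}
v_t=\frac{\lambda v^2}{2\sqrt2}\,\frac{2\mu-(A_\lambda+M_T)\sbb}{M_T^2+m_T^2+B_T+w},
\label{eq:vt}
\end{align}
so it vanishes, and with it the tree-level $\Delta T$. We use as a basis the doublet direction along the vevs, the orthogonal doublet direction, and the triplet. The $CP$-even mass matrix is then
\begin{align}
\mathcal{M}_a^2=\begin{pmatrix}
m_0^2&\delta&0\\
\delta&M^2-(w-M_Z^2)\sbb^2&\sqrt w\,M\cbb\\
0&\sqrt w\,M\cbb&M^2+w
\end{pmatrix},\qquad\delta=(w-M_Z^2)\,\sbb\cbb .
\end{align}
Both eigenvalues of the lower $2\times2$ block exceed $m_*^2=M^2-w-\sqrt wM$. Eliminating this block from the eigenvalue equation gives
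\begin{align}
m_0^2-\frac{\delta^2}{m_*^2-m_0^2}\le m_h^2\le m_0^2 .
\label{eq:twosided}
\end{align}
The physical $CP$-odd and charged mass matrices have diagonal entries above $M^2-M_W^2$, and off-diagonal parts of norm at most $\sqrt{2w}M$. Their eigenvalues are positive for $\lambda\le1.1$, so the vacuum is a local minimum.

\begin{table}[h]
\caption{Sample points from Eq.~\ref{eq:family}, with masses in GeV. The tree-level ranges follow from Eq.~\ref{eq:twosided}, and the one-loop shifts from Eq.~\ref{eq:loop}. All four points violate Eq.~\ref{eq:nogonum}, and all four are perturbative in the gauge extension.}
\label{tb:points}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & Point 1 & Point 2 & Point 3 & Point 4\\
\hline
$\lambda$ & 0.72 & 0.90 & 1.00 & 1.10\\
$\tan\beta$ & 1 & 2.5 & 2 & 2\\
$\mu$ & 500 & 345 & 400 & 400\\
Region & C & B & A & A\\
\hline
$m_h^{\rm Tree}$ & 125.2 & 126.2--126.6 & 149.0--149.5 & 161.8--162.6\\
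$K$ & $-3.5$ & 3.2 & 1.8 & 2.1\\
$\Delta m_h$ & $-0.7$ & 1.6 & 1.2 & 1.8\\
\hline
\end{tabular}
\end{table}

Table~\ref{tb:points} lists four sample points. Point 1 gives the measured mass at tree-level. It has $\delta=0$, so the Higgs couplings are those of the standard model; it is the tree-level alignment point of Ref.~\cite{DNQ2}. Point 2 gives nearly the same mass with the coupling of Ref.~\cite{DH}. Points 3 and 4 measure the reach of the model, and exceed the one-loop maximum of Ref.~\cite{DH} already at tree-level.

\subsection{Mass at the One-Loop Level}

We should check that loops do not undo this result when $\lambda$ is large. Like Ref.~\cite{DH}, we use the Coleman-Weinberg potential \cite{CW} of the Higgs and triplet supermultiplets, with renormalization scale $M_T$. We keep the $\mathcal{O}(\lambda^4)$ terms at leading order in $v^2/M^2$. A term $Kw^2/64\pi^2$ in the potential shifts the squared mass by
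\begin{align}
\Delta m_h^2=\frac{\lambda^4v^2}{32\pi^2}\,K,\qquad
K=K_S+K_F+3q^2\ln\frac{m_0^2}{M^2},
\label{eq:loop}
\end{align}
where $q=\sbb^2$. The last term comes from the light Higgs and Goldstone bosons, and is kept to logarithmic accuracy. With $\xi=q/4$, Appendix~\ref{app:masses} gives
\begin{align}
K_S&=\frac{31}3-\frac{37}3q+8q^2,
\label{eq:KS}\\
K_F&=-\frac{4\,(1-5\xi+4\xi^2+12\xi^3)}{(1-\xi)^2}-\frac{4\xi\,(2-5\xi+7\xi^2+8\xi^3)}{(1-\xi)^3}\ln\xi
\label{eq:KF}
\end{align}
for the heavy scalars and the fermions. The resulting shifts, shown in Table~\ref{tb:points}, are all below 2 GeV.

\section{Fine-Tunings}
\label{sec:FT}

Ref.~\cite{DH} measures the tuning of the electroweak scale due to the triplet by a quantity $f_T\propto\lambda^2(m_T^2+A_\lambda^2)$. Their sample point with $m_h=137$ GeV has $f_T=505$, because that mass is obtained from large soft terms. Our points have $f_T=0$. This measure omits $\mu$, $m_{H_d}^2$, and the s-top and gaugino masses, so we do not claim that the total tuning vanishes.

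A cancellation is still needed in the triplet vev, but it is mild. The limit $\Delta T<0.1$ used in Ref.~\cite{DH} corresponds to $|v_t|<3.43$ GeV. At Point 4, Eq.~\ref{eq:vt} then allows $\mu$ to lie anywhere between 325 and 475 GeV.

\section{Conclusions}
\label{sec:Concl}

We have shown that the large Higgs-triplet coupling of the TESSM is compatible with perturbativity up to the GUT scale. Chiral matter alone cannot achieve this, since at one loop it leaves $\lambda<0.77$ and $m_h^{\rm Tree}<124$ GeV. When the triplet is the adjoint of a second $SU(2)$, the two-loop flow is perturbative for $\lambda$ up to 1.1. The one-loop results of Ref.~\cite{DH} then hold without a Landau pole below the GUT scale, and the tree-level mass alone reaches 162 GeV.

These results have several limits. We have used tree-level matching, and have not computed loop corrections to $\Delta T$ or studied distant minima of the potential. Unification is accommodated by the choice of $M_B$, and we have not constructed the unified theory. Our comparison is with earlier work on the hypercharge-neutral triplet. Heavier Higgs bosons are possible in other models, with triplets of nonzero hypercharge \cite{EQ98}, with a singlet and a stronger gauge coupling \cite{BDKT2}, or with non-decoupling $D$-terms \cite{BDKT1}. Finally, the regions of Table~\ref{tb:regions} are sufficient and need not be maximal, because our upper bound on $g_A$ discards the Yukawa terms that slow its growth.

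\appendix
\section{Renormalization group equations}
\label{app:RGE}

We use the general two-loop results in the $\overline{\rm DR}$ scheme \cite{MV}. Let $n_{i\mathcal{Y}}\mathcal{Y}^2$ be the one-loop contribution of a Yukawa coupling $\mathcal{Y}$ to the field $i$. In the absence of field mixing, the results can be written as
\begin{align}
P_i&=\sum_{\mathcal{Y}}n_{i\mathcal{Y}}\mathcal{Y}^2-2\sum_ag_a^2C_a(i),\qquad
B_a=2C_a({\rm adj})\,b_ag_a^2-2\sum_iS_a(i)P_i,\\
\gamma_i&=\epsilon P_i+\epsilon^2\Big[P_i^2-\sum_{\mathcal{Y}}n_{i\mathcal{Y}}\mathcal{Y}^2\sum_{j\in\mathcal{Y}}P_j+2\sum_ab_ag_a^4C_a(i)\Big].
\end{align}
Here $C_a$ is the quadratic Casimir, $S_a$ is the Dynkin index summed over the other gauge indices, and $d\ln\mathcal{Y}/dt=\sum_{j\in\mathcal{Y}}\gamma_j$. Both below and above $M_V$, we have
\begin{gather}
P_{H_u}=3x+3y-\tfrac32G-\tfrac12r,\qquad P_{H_d}=3x-\tfrac32G-\tfrac12r,\qquad P_T=2x-4G,\nonumber\\
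P_{Q_3}=y-\tfrac32G-\tfrac83z-\tfrac1{18}r,\qquad P_{U_3}=2y-\tfrac83z-\tfrac89r .
\end{gather}
Substitution gives
\begin{align}
F_x&=8x+3y-7G-r+\epsilon C_x,\qquad
F_y=3x+6y-3G-\tfrac{16}3z-\tfrac{13}9r+\epsilon C_y,\\
C_x&=-42x^2-15xy-9y^2+22xG+2xr+16yz+\tfrac43yr+\left(\tfrac{41}2+7b_G\right)G^2+3Gr+\left(\tfrac12+b_1\right)r^2,\\
C_y&=-15x^2-9xy-22y^2+12xG+6yG+16yz+2yr+\left(\tfrac92+3b_G\right)G^2+8Gz+\tfrac53Gr\nonumber\\
&\quad+\left(\tfrac{128}9+\tfrac{16}3b_3\right)z^2+\tfrac{136}{27}zr+\left(\tfrac{169}{162}+\tfrac{13}9b_1\right)r^2 .
\end{align}
For $x=0$ and $(b_G,b_3,b_1)=(1,-3,11)$, the function $F_y$ reduces to the known MSSM result.

Below $M_V$ we have $(b_G,b_3,b_1)=(3,-3,11)$, and
\begin{align}
B_2&=49G+24z+3r-14x-6y,\qquad B_3=14z+9G+\tfrac{11}3r-4y,\nonumber\\
B_1&=\tfrac{199}9r+9G+\tfrac{88}3z-6x-\tfrac{26}3y .
\end{align}
Above $M_V$ we have $(b_G,b_3,b_1)=(0,-2,\frac{38}3)$ and $b_B=2$, and
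\begin{align}
B_A&=28G+3g_B^2+8z+\tfrac53r-14x-6y,&
B_B&=42g_B^2+3G+16z+\tfrac73r,\nonumber\\
B_3&=\tfrac{76}3z+3G+6g_B^2+\tfrac{37}9r-4y,&
B_1&=\tfrac{632}{27}r+5G+7g_B^2+\tfrac{296}9z-6x-\tfrac{26}3y .
\end{align}
Below $M_B$, the coefficient $b_B$ is 0 and the number 42 is replaced by 18.

\section{Field-dependent mass matrices}
\label{app:masses}

We treat $v$ as a variable at fixed $\beta$ and $v_t=0$, set the gauge couplings to zero, and impose Eq.~\ref{eq:family}. The matrices of Ref.~\cite{DH} are rotated by $\beta$, and we write $c=\cbb$. The heavy scalar blocks have the form $M^2+\sqrt wM\Delta_1+w\Delta_2$, with
\begin{align}
CP\mbox{-even}:&\quad\Delta_1=c\begin{pmatrix}0&1\\1&0\end{pmatrix},&\Delta_2&={\rm diag}\left(1-\tfrac32q,\ 1\right),\nonumber\\
CP\mbox{-odd}:&\quad\Delta_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},&\Delta_2&={\rm diag}\left(1-\tfrac12q,\ 1\right),\nonumber\\
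\mbox{charged}:&\quad\Delta_1=\frac1{\sqrt2}\begin{pmatrix}0&-1-c&1-c\\-1-c&0&0\\1-c&0&0\end{pmatrix},&\Delta_2&={\rm diag}\left(2-\tfrac12q,\ 1-c,\ 1+c\right).
\end{align}
The charged block counts twice. The light Higgs boson has the field-dependent diagonal entry $\frac32wq$, and mixes with the heavy doublet through $\frac32w\sbb c$. For each of the three Goldstone bosons these entries are $\frac12wq$ and $\frac12w\sbb c$.

We expand ${\rm Tr}\,\mathcal{M}^4[\ln(\mathcal{M}^2/M^2)-\frac32]$ to order $w^2$. The heavy blocks give
\begin{align}
{\rm Tr}\,\Delta_1^2\Delta_2-\tfrac1{12}{\rm Tr}\,\Delta_1^4=\left(12-8q+\tfrac52q^2\right)-\tfrac1{12}\left(20-20q+6q^2\right).
\end{align}
Each light-heavy entry $d$ contributes $-2d^2/w^2$, for a total of $-6q(1-q)$. The sum is Eq.~\ref{eq:KS}. The light diagonal entries give the coefficient $(\frac94+\frac34)q^2$ of the logarithm in Eq.~\ref{eq:loop}.

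For the fermions we set $M=1$, so that $\mu^2=\xi$, and let $p$ be the squared Euclidean momentum. With $D=(p+\xi)(p+1)$, the chargino and neutralino matrices of Ref.~\cite{DH} give
\begin{align}
\det(p+\mathcal{M}_{\widetilde C}^\dag\mathcal{M}_{\widetilde C})&=D+2w(p+2\xi)+4\xi w^2,\nonumber\\
\det(p+\mathcal{M}_{\widetilde N}^\dag\mathcal{M}_{\widetilde N})&=(p+\xi)\left[D+2w(p+2\xi)\right]+w^2(p+4\xi^2).
\end{align}
Taking the $w^2$ terms of their logarithms, with the charginos counted twice, we find
\begin{align}
K_F=-4\int p\,dp\left[\frac{8\xi}{D}+\frac{p+4\xi^2}{(p+\xi)D}-\frac{6(p+2\xi)^2}{D^2}\right].
\end{align}
After partial fractions, we need only the $\overline{\rm DR}$ integrals
\begin{align}
\int\frac{p\,dp}{(p+1)^2}=0,\qquad\int\frac{p\,dp}{(p+\xi)^2}=-\ln\xi,\qquad\int\frac{p\,dp}{D}=1+\frac{\xi\ln\xi}{1-\xi},
\end{align}
and these give Eq.~\ref{eq:KF}.

As a check, at a general renormalization scale $\mu_r$ the scalars and fermions contribute $20-6q$ and $-20+8q$ to the coefficient of $\ln(M^2/\mu_r^2)$ in $K$. Their sum, $2q$, cancels the running of the tree-level term $\lambda^2|H_u^0H_d^0|^2$, which is governed by $2\gamma_T=4\epsilon\lambda^2$.

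\end{document}
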